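# Buoyant Fisher-KPP fronts in wide channels: nonlocal dynamics beyond the logarithmic shift and a sharp stability threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Fisher-KPP fronts coupled by buoyancy to the two-dimensional Navier-Stokes equations, in a vertical channel of large width $L$, with Rayleigh number $\rho$ of order $L^{-2}$. We prove that the front is governed, at all times, by a heat equation in a half-strip, whose potential is the harmonic extension of the logarithm of the normal derivative of the solution. This problem replaces the Rakib-Sivashinsky equation of flame theory. We deduce that the stability threshold of the planar front is $\rho L^2=16\pi^2$, for every Prandtl number. This is four times the Rakib-Sivashinsky value. Below the threshold, steep perturbed fronts converge to one planar wave with Bramson's logarithmic shift. Above it, the planar front is unstable, and monotone perturbations stay curved forever.

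## 1. Introduction

We are concerned with the large time behaviour of the reactive Boussinesq system
$$
\begin{aligned}
&T_t+u\cdot\nabla T=\Delta T+T(1-T),\\
&u_t+u\cdot\nabla u-\sigma\Delta u+\nabla p=\rho\,T e_1,\qquad \operatorname{div}u=0,
\end{aligned}
\qquad t>0,\ (x,y)\in\mathbb R\times(0,L). \tag{1.1}
$$
The vector $e_1$ points upwards, and $\sigma,\rho>0$. The walls are insulated and stress-free: $T_y=u_2=\partial_yu_1=0$. The net flux $\int_0^Lu_1\,dy$ is zero. The system has the planar solution $T=U(x-2t)$, $u=0$, where
$$U''+2U'+U(1-U)=0,\qquad U(-\infty)=1,\quad U(0)=\tfrac12,\quad U(+\infty)=0 .$$
The hot, light fluid lies below the cold one, so gravity tends to bend the front.

We study the regime where gravity and transverse diffusion compete:
$$L=\pi/\varepsilon,\qquad \rho=4\kappa\varepsilon^2,\qquad\text{so that}\quad \kappa=\rho L^2/4\pi^2 .$$
Here $\kappa>0$ and $\sigma$ are fixed and $\varepsilon$ is small. The initial data are
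$$u(0)=0,\qquad T(0,x,y)=U\big(x-\Phi_0(\varepsilon x,\varepsilon y)\big). \tag{1.2}$$
We write $\Phi_0\in\mathcal D(K)$ if $\Phi_0\in C^2(\mathbb R\times[0,\pi])$ has bounded second derivatives, $\Phi_0(0,0)=0$, $\partial_Y\Phi_0=0$ on the walls, and $|\nabla\Phi_0|\le K$. The datum is called *steep* if $\Phi_0(X,Y)\le C-cX$ for $X>0$, with $c>0$.

### 1.1 Fronts with and without buoyancy: related works

The one-dimensional theory starts with [9]. We shall use the following theorem of Bramson [4]; see [11] for a PDE approach.

**Bramson's theorem.** *Let $\theta_t=\theta_{xx}+\theta(1-\theta)$. Suppose that the initial datum has values in $[0,1]$, tends to $1$ at $-\infty$, and is $O(e^{-(1+c)x})$ at $+\infty$, with $c>0$. Then there is $x_0$ such that $\theta(t,x+2t-\frac32\ln t)\to U(x-x_0)$, uniformly in $x$.*

In the plane and without flow, Roquejoffre and Roussier-Michon [15] showed that the position of a front, beyond this shift, is asymptotically the logarithm of a solution of the transverse heat equation. Their proof rests on a Dirichlet problem in the diffusive zone ahead of the front, and it is our starting point. Compactly supported data are treated in [13].

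With buoyancy the comparison principle is lost. Constantin, Kiselev and Ryzhik [5] proved that planar fronts are stable in narrow strips under weak gravity, and linearly unstable to long waves under strong gravity. Tilted and three-dimensional channels are studied in [2, 10], and bistable reactions in [16]. The simulations of Vladimirova and Rosner [17] show a critical gravity, depending on $L$, that separates flat fronts from curved ones. To our knowledge, this threshold had not been determined for KPP reactions, and convergence to a single shifted wave was not known for (1.1). See [8] for a recent one-dimensional stability result with weak nonlocal advection.

For thin flames, formal asymptotics lead to the equation of Rakib and Sivashinsky [12], analysed in [3]. In our units it reads
$$h_\tau=h_{YY}+h_Y^2+\kappa(h-\langle h\rangle), \tag{1.3}$$
where $\langle\cdot\rangle$ is the transverse mean. Its flat solutions lose stability at $\kappa=1$. However, Ebert and van Saarloos [7] argued that such interface approximations break down for KPP fronts; see also [6].

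### 1.2 Question and results

Which equation, then, governs a buoyant KPP front? Let $P$ be the harmonic extension to the half-strip $\{X>0,\ 0<Y<\pi\}$ given by $P[\cos kY]=e^{-kX}\cos kY$. The answer is
$$w_\tau=\Delta w+\kappa\,P[h-\langle h\rangle]\,w,\qquad w|_{X=0}=0,\qquad h=\ln w_X|_{X=0},$$
with Neumann conditions on the walls. For $\kappa=0$ this is the mechanism of [15]. With $w=Xe^\Phi$ it becomes
$$\Phi_\tau=\Delta\Phi+\frac2X\Phi_X+|\nabla\Phi|^2+\kappa P[h-\langle h\rangle],\qquad h=\Phi|_{X=0}. \tag{1.4}$$
Solutions of (1.4) will always be continuous up to $X=0$, with bounded spatial gradient.

**Theorem 1.1.** *Let $\kappa,\sigma,K>0$. There are $C,\varepsilon_0>0$ such that, if $\varepsilon<\varepsilon_0$ and $\Phi_0\in\mathcal D(K)$, the solution of (1.1)-(1.2) is global, the set $\{T=\frac12\}$ is a graph $x=g(t,y)$, and for all $t\ge0$*
$$|T-U(x-g(t,y))|\le C\varepsilon,\qquad |g_y|\le C\varepsilon,\qquad |u|\le C\varepsilon^2 .$$
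*Moreover, the following limits hold locally uniformly.*

1. *For fixed $\Phi_0$, as $\varepsilon\to0$, we have $g(\tau/\varepsilon^2,Y/\varepsilon)-2\tau/\varepsilon^2\to h(\tau,Y)$. Here $h$ is the trace of the unique solution of (1.4) with datum $\Phi_0|_{X\ge0}$.*
2. *If $\varepsilon_j\to0$ and $\varepsilon_j^2t_j\to\infty$, a subsequence of $g(t_j+\tau/\varepsilon_j^2,Y/\varepsilon_j)-2\tau/\varepsilon_j^2-g(t_j,0)$ converges to the trace of a solution of (1.4) defined for all $\tau\in\mathbb R$.*

Equation (1.3) is what (1.4) would give if the induced flow did not decay ahead of the front. This decay matters. Around $\Phi=0$, the mode $\cos kY$ has, for $k<\sqrt\kappa$, the growth rate
$$\kappa-2k\sqrt\kappa\qquad\text{instead of}\qquad\kappa-k^2 .$$
The next two theorems show that $\kappa=4$, that is $\rho L^2=16\pi^2$, is the threshold for the full nonlinear system.

**Theorem 1.2.** *Assume either that $\kappa<1$ and $K$ is arbitrary, or that $\kappa<4$ and $K$ is small enough, depending on $\kappa$ and $\sigma$. There are $C,c,\varepsilon_0>0$ such that, for $\varepsilon<\varepsilon_0$ and $\Phi_0\in\mathcal D(K)$,*
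$$\varepsilon^{-1}|g_y|+\varepsilon^{-2}|u|\le C\|\partial_Y\Phi_0\|_\infty\,e^{-c\varepsilon^2t}.$$
*If the datum is steep, there is $x_\infty$ such that*
$$T\big(t,x+2t-\tfrac32\ln t,y\big)\to U(x-x_\infty)\quad\text{as }t\to\infty,\text{ uniformly in }(x,y).$$

**Theorem 1.3.** *Assume $\kappa>4$.*

1. *There are $\delta_*,\varepsilon_0>0$ with the following property. If $\varepsilon<\varepsilon_0$ and $\Phi_0=\Phi_*(X)+\delta(1-\cos Y)\in\mathcal D(\delta_*)$, with $\delta\neq0$ however small, then $\|g_y(t,\cdot)\|_\infty>\delta_*\varepsilon$ at some time.*
2. *For each $K$ there is $\delta_*>0$ with the following property. Let $\Phi_0\in\mathcal D(K)$ satisfy $\partial_Y\Phi_0\ge0$. Assume that, on $\{X>0\}$, $\partial_Y\Phi_0\not\equiv0$ and $X\partial_X\Phi_0\le K$. Then, for all small $\varepsilon$,*
$$\liminf_{t\to\infty}\ \operatorname{osc}_y g(t,\cdot)\ge\delta_* .$$
*In particular, $T$ does not approach a planar wave in any moving frame.*

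### 1.3 Other configurations

Our data are slow modulations of the wave, and do not include Heaviside functions. We do not treat $\kappa=4$, nor the convergence of large perturbations for $1\le\kappa<4$. We also leave open whether the curved fronts of Theorem 1.3 converge to travelling waves.

## 2. Equations, strategy of the proof, organisation of the paper

We perform two transformations.

**1.** Let $\omega=\partial_xu_2-\partial_yu_1$. Then
$$\omega_t+u\cdot\nabla\omega-\sigma\Delta\omega=-\rho T_y,\qquad u=(-\Gamma_y,\Gamma_x),\qquad\Delta\Gamma=\omega, \tag{2.1}$$
where $\omega$ and $\Gamma$ are bounded and vanish on the walls. By reflection across the walls, all local estimates are interior ones.

**2.** We write $T=U(z)$ with $z=x-2t-\varphi(t,x,y)$, and set
$$b=U''/U',\qquad\beta=1+b,\qquad q=-b',\qquad D=|\nabla z|^2-1=|\nabla\varphi|^2-2\varphi_x .$$
The functions $b,\beta,q$ are evaluated at $z$. Phase variables of this kind are classical for bistable fronts [14], and $\varphi_x$ is a normalised form of the shape defect of [1]. We find $z_t+u\cdot\nabla z=\Delta z+bD-2$, that is,
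$$\varphi_t+u\cdot\nabla\varphi=\Delta\varphi+2b\varphi_x-b|\nabla\varphi|^2+u_1. \tag{2.2}$$
Let $\mathcal L=\partial_t-\Delta+(u-2b\nabla z)\cdot\nabla$. Differentiation gives
$$\mathcal L\varphi_y=-qD\varphi_y+u_y\cdot\nabla z, \tag{2.3}$$
$$\mathcal L\varphi_x+2q\varphi_x=q\big(2\varphi_x^2+|\nabla\varphi|^2(1-\varphi_x)\big)+u_x\cdot\nabla z. \tag{2.4}$$
For every function $G$ of one variable,
$$\mathcal L\,G(z)=-G''|\nabla z|^2-G'E,\qquad E=2+b+b|\nabla z|^2=2\beta+bD. \tag{2.5}$$

**Lemma 2.1.** *We have $\beta>0$, $0<q\le\beta^2$ and $b(0)>0$. At $+\infty$, $\beta=z^{-1}+O(z^{-2})$ and $q\sim z^{-2}$. At $-\infty$, $b\to\lambda:=\sqrt2-1$ and $q=O(e^{\lambda z})$.*

**Proof.** The function $\mu=-e^zU'>0$ solves $\mu''=2U\mu$, and $\beta=\mu'/\mu$. Hence $q=\beta^2-2U$ and $(\mu^2q)'=-2U'\mu^2>0$. By the classical asymptotics of $U$, the function $\mu$ behaves like $e^{\sqrt2z}$ at $-\infty$, and is affine up to exponentially small terms at $+\infty$. This gives the signs and the asymptotics. Finally, $\beta(0)^2>2U(0)=1$. ∎

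By Duhamel's formula, (2.1)-(2.2) has a unique local solution, which continues as long as $\omega$ and $\nabla\varphi$ are bounded. Also, $\varphi-\varphi(0)$ is bounded on bounded time intervals.

The strategy is the following. The wake can be neglected, because the drift of $\mathcal L$ carries information from the front backwards. The front leaves behind it a vorticity proportional to its slope, and this vorticity creates the harmonic potential in (1.4). The equation for $\Phi_Y$ turns out to be order preserving, although (1.1) is not. All statements for large times then follow, by compactness, from properties of the ancient solutions of (1.4).

Section 3 contains the a priori estimates and Section 4 studies (1.4). Theorem 1.1 is proved in Section 5, and Theorems 1.2 and 1.3 in Section 6.

## 3. Control of the solution by its transverse slope

Set $z^-=\max(-z,0)$ and
$$\eta=e^{z^-/20},\qquad N(t)=\sup_{x,y}\frac{|\varphi_y|}{\varepsilon\eta},\qquad\delta_0=\|\partial_Y\Phi_0\|_\infty .$$
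In this section we assume that, on some interval $[0,t_1]$,
$$N\le K_1,\qquad|\varphi_x|\le K_2\varepsilon\eta, \tag{H}$$
with $K_1,K_2>K$. Constants denoted by $C$ depend only on $\kappa,\sigma,K,K_1$. Those denoted by $C'$ may also depend on $K_2$. The parameter $\varepsilon$ is small in terms of all these quantities.

An *envelope* is a function $n(t)=n(0)e^{\nu\varepsilon^2t}$, with $|\nu|\le\sigma/8$ and $n(0)\ge\delta_0$, such that $N\le n$ on $[0,t_1]$. The constant $K_1$ is an envelope.

### 3.1 The front and the flow

Let $R=10\ln(1/\varepsilon)$. On $\{z\ge-R\}$ we have $|z_x-1|\le K_2\sqrt\varepsilon$. So, for each $y$, this set is a half-line on which $z$ increases. In particular $\{z=0\}$ is a graph $x=g(t,y)$, and $|g_y|\le2\varepsilon N$.

Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. Put
$$m(t)=\int_{\mathbb R}\big(\langle\chi(z)\rangle-1_{x<0}\big)\,dx,\qquad\xi=x-m(t).$$
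Then $|g-m|\le C$, and
$$|z-\xi|\le C+|\xi|/4\ \text{ on }\{z\ge-R\},\qquad\xi<0\ \text{ elsewhere}. \tag{3.1}$$

**Lemma 3.1.** *We have $|m'-2|\le C'\varepsilon$. Moreover, for every envelope $n$,*
$$|\omega|\le C\varepsilon^3n\,s(\xi),\qquad|u|\le C\varepsilon^2n,\qquad|\nabla u|\le C\varepsilon^{5/2}n\,(1+z^+)^{-1/2}e^{-\varepsilon z^+/20}, \tag{3.2}$$
*where $s(\xi)=1/(1+e^{a\xi})$ and $a=\min(\frac1{10},\frac1{2\sigma})$. Finally,*
$$|m(t)-m(t')-2(t-t')|\le C'(1+\varepsilon^2|t-t'|). \tag{3.3}$$

**Proof.** Since $u$ is divergence free with zero flux,
$$m'=-\int\big\langle\chi''(z)|\nabla z|^2+(2-bD)\chi'(z)\big\rangle\,dx .$$
On $\{|z|\le1\}$ we have $\nabla z=e_1+O(\varepsilon)$, so $m'=2+O(\varepsilon)$.

Assume for the moment that $|u|\le\varepsilon^{3/2}$. Since $\eta|U'(z)|\le Ce^{-|z|/3}$, (3.1) gives
$$\rho|T_y|\le C\varepsilon^3n\,\big(|s'(\xi)|+\varepsilon^2s(\xi)\big).$$
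Let $S(y)=\cos\big(\frac12(\varepsilon y-\frac\pi2)\big)\ge1/\sqrt2$. Using $|s''|\le a|s'|$ and $m'-u_1\ge\frac32$, we obtain
$$(\partial_t+u\cdot\nabla-\sigma\Delta)\big(n\,s(\xi)S\big)\ge nS\,\big(|s'|+\sigma\varepsilon^2s/16\big).$$
The maximum principle gives the bound on $\omega$. By local parabolic estimates, the same bound holds for its $C^{1/2}$ norm on unit balls.

The derivatives of order $i=1,2$ of the Green function of the strip are bounded by $Cd^{-i}e^{-\varepsilon|x-x'|/2}$, where $d$ is the distance between the two points. Hence $|u|\le C\varepsilon^2n$. Taking $n=K_1$ removes the temporary assumption, by continuity in time. Using the Hölder bound for $d<1$, we also get
$$|\nabla u|\le C\varepsilon^3n\Big(s(\xi)+\int\frac{s(\xi')\,e^{-\varepsilon|\xi-\xi'|/2}}{1+|\xi-\xi'|}\,d\xi'\Big)\le C\varepsilon^{5/2}n\,(1+\xi^+)^{-1/2}e^{-\varepsilon\xi^+/8}.$$
For the last inequality, split the integral at $\xi'=\xi/2$ when $\xi>0$. With (3.1), this proves (3.2).

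Finally, let $\vartheta\ge0$ be smooth, supported in $(1,2)$ and of integral one. Set
$$A(t)=\int\langle\varphi(t,m(t)+X/\varepsilon,\cdot)\rangle\,\vartheta(X)\,dX .$$
By (H), $|A-(m-2t)|\le C'$. By (2.2),
$$\varphi_t+m'\varphi_x=\Delta\varphi+(m'-2+2\beta)\varphi_x+O(\varepsilon^2)$$
on the region of integration, where $\beta=O(\varepsilon)$. One integration by parts gives $|A'|\le C'\varepsilon^2$, whence (3.3). ∎

We shall use the following consequence of (3.2):
$$|\nabla u|\le Cn\,\varepsilon^{3-i}\beta^i,\qquad i=1,2,3. \tag{3.4}$$
Note also that $\mathcal L|\nabla z|^2\le2(q+|\nabla u|)|\nabla z|^2$. So the solution cannot blow up while (H) holds.

### 3.2 Barriers for the gradient

There are $c,r_0>0$, independent of $\varepsilon$, such that
$$E\ge c\,\beta\,(1+|\nabla z|^2)\qquad\text{where }\varepsilon z\le r_0. \tag{3.5}$$
For $z\le0$ this follows from $b\ge b(0)>0$. For $0\le\varepsilon z\le r_0$ it follows from $|D|\le C'\varepsilon\le\beta$.

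Since $q\eta^3\le C\beta^2$, (2.3) and (3.4) give
$$|\mathcal L(\varphi_y/\varepsilon)|\le C'\varepsilon n\,\beta\,(1+|\nabla z|^2). \tag{3.6}$$
Fix a convex $C^2$ function $\zeta$, equal to $\frac12-r$ for $r\le0$ and to $0$ for $r\ge1$, with $\zeta'(\frac12)=-\frac12$.

**Lemma 3.2.** *For every envelope $n$,*
$$|\varphi_y|/\varepsilon\le C'n\,e^{\varepsilon z^-}, \tag{3.7}$$
$$\pm\varphi_y/\varepsilon\le\sup(\pm\partial_Y\Phi_0)^++C'n(0)\,(\varepsilon\sqrt t+\varepsilon)\,\eta\qquad\text{for }\varepsilon\sqrt t\le r_0. \tag{3.8}$$

**Proof.** For $z\ge0$, (3.7) holds by definition. On $\{z\le0\}$, (2.5) and (3.5) give
$$\mathcal L(ne^{-\varepsilon z})\ge\tfrac c2\,\varepsilon n\beta(1+|\nabla z|^2).$$
So (3.7) follows from (3.6) and the maximum principle.

For $r\le r_0$, let $G=r\zeta(\varepsilon z/r)$. Then $0\le G\le r+\varepsilon z^-$. Since $\varepsilon\beta\le C\varepsilon^2/r$ when $\varepsilon z\ge r/2$, we have everywhere
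$$\mathcal L\big(G+C'\varepsilon^2t/r\big)\ge\tfrac c2\,\varepsilon\beta(1+|\nabla z|^2).$$
Compare $\pm\varphi_y/\varepsilon-\sup(\pm\partial_Y\Phi_0)^+$ with a multiple of this function, and optimise in $r$. ∎

**Lemma 3.3.**

1. *If $n\le K_1$ is a constant envelope, then $|\varphi_x|\le\varepsilon\big(\|\partial_X\Phi_0\|_\infty+Cn+C\sqrt\varepsilon\big)\eta$.*
2. *If $X\partial_X\Phi_0\le K$ for $X>0$, then $\varphi_x\le A/z+\varepsilon^{3/2}$ for $z\ge1/\varepsilon$, with $A$ independent of $\varepsilon$.*

**Proof.** 1. By (3.4), the right side of (2.4) is bounded by $(C'\varepsilon^2+Cn\varepsilon)q$ for $z\ge0$, and by $C'\varepsilon^2(1+|\nabla z|^2)$ for $z\le0$. Now $\mathcal L\zeta(z)$ is at least $b(0)(1+|\nabla z|^2)$ for $z\le0$, is bounded for $0\le z\le1$, and vanishes for $z\ge1$. Therefore
$$\varepsilon\big(\|\partial_X\Phi_0\|_\infty+Cn+\sqrt\varepsilon\big)+C'\varepsilon^2\zeta(z)$$
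is a barrier for $\pm\varphi_x$, for suitable $C$ and $C'$.

2. Let $G=A/z+\varepsilon^{3/2}$. For $A$ large, $\varphi_x\le G$ at $t=0$ and on $\{z=1/\varepsilon\}$. By (2.5),
$$\mathcal LG=-G''-2\beta G'-D\gamma,\qquad\gamma=G''+bG'\in[0,2A/z^2].$$
Here $-G''-2\beta G'=O(Az^{-4})$ and $-D\ge2(\varphi_x-G)-C'\varepsilon^2$. So, by (3.4) with $i=3$, the difference $v=\varphi_x-G$ satisfies
$$\mathcal Lv+2(q+\gamma)v\le\frac{C'(1+A)\varepsilon^2}{z^2}+\frac C{z^3}+\frac{CA}{z^4}-2qG .$$
Since $2qG\ge Az^{-3}+\varepsilon^{3/2}z^{-2}$, the right side is negative for $A$ large and $\varepsilon$ small. Hence $v\le0$. ∎

## 4. A nonlocal problem in the diffusive zone

We regard $X$ as the radial variable of $\mathbb R^3$. Then $\Delta+\frac2X\partial_X$ is the Laplacian $\Delta_4$ of $\mathbb R^3\times(0,\pi)$. The axis $\{X=0\}$ has codimension three, so it is removable for bounded solutions.

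If $\Phi$ solves (1.4), then $\Psi=\Phi_Y$ solves
$$\Psi_\tau=\Delta_4\Psi+2\nabla\Phi\cdot\nabla\Psi+\kappa P_D[\Psi|_{X=0}],\qquad\Psi=0\text{ on the walls}, \tag{4.1}$$
where $P_D[\sin kY]=e^{-kX}\sin kY$. We also view (4.1) as a linear equation for a general $\Psi$. We record four facts.

**(a)** The operator $P_D$ is positive and contracts the sup norm. By Gronwall's lemma, (4.1) obeys the comparison principle among bounded functions. The same argument, applied to the difference of two solutions, gives uniqueness for (1.4).

**(b)** If $|\nabla\Phi|\le K'$, the function $S_0=\text{const}-e^{(2K'+1)Y}\ge1$ satisfies $-S_0''-2K'|S_0'|\ge1$. So, in the absence of the nonlocal term, bounded solutions decay exponentially, and bounded ancient subsolutions are nonpositive.

**(c)** If $\Theta(Y)\ge0$ is concave, it is superharmonic, so $P_D[\Theta]\le\Theta$.

**(d)** For $X\ge r>0$, the kernel of $P_D$ lies between two positive multiples of $e^{-X}\sin Y\sin Y'$, with constants depending on $r$. Indeed, with $\alpha=e^{-X}$, it equals
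$$\frac2\pi\,\frac{\alpha(1-\alpha^2)\sin Y\sin Y'}{\prod_\pm\big(1-2\alpha\cos(Y\pm Y')+\alpha^2\big)} .$$

### 4.1 Behaviour of general solutions

**Lemma 4.1.** *Let $\Phi$ solve (1.4). Suppose that $\Phi$ is ancient, or that the upper limit of $\|\Phi_Y(\tau)\|_\infty$ at the initial time is at most $K$. Then $|\Phi_Y|\le(\pi+1)(K+\kappa)$. If $\Phi$ is ancient and $\kappa<1$, then $\Phi_Y=0$.*

**Proof.** By (c), a nonnegative function $\Theta(\tau,Y)$, concave in $Y$, is an upper barrier for $\Phi_Y$ as soon as
$$\Theta_\tau\ge\Theta_{YY}+2\Theta\Theta_Y+\kappa\Theta. \tag{4.2}$$
Lower barriers follow from the symmetry $Y\to\pi-Y$.

The function $\Theta=\Lambda(\tau)(\pi+1-Y)$ satisfies (4.2) when $\Lambda'\ge\kappa\Lambda-2\Lambda^2$. For finite initial time, take $\Lambda=K+\kappa$. In the ancient case, take $\Lambda=\frac\kappa2+\frac1{2(\tau-\tau_0)}$ and let $\tau_0\to-\infty$.

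Now let $\kappa<1$ and let $\Phi$ be ancient. By the boundary gradient estimate, $|\Phi_Y|\le M\sin Y$ for some $M$. Let $\Theta$ solve (4.2) with equality, with zero boundary values and datum $M\sin Y$. It remains concave, since $\Theta_{YY}$ solves a linear homogeneous parabolic equation and vanishes on the walls. Moreover,
$$\tfrac{d}{d\tau}\|\Theta\|_{L^2}^2\le2(\kappa-1)\|\Theta\|_{L^2}^2 .$$
By concavity, $\Theta\to0$ uniformly. Starting the comparison at $\tau_0\to-\infty$ gives $\Phi_Y=0$. ∎

### 4.2 The linearised problem

**Lemma 4.2.** *Let $\Phi$ be constant, and let $\Psi$ be an ancient solution of (4.1) with $|\Psi|\le e^{\nu\tau}$, $\nu>-1$. Then $\Psi=0$ in each of the following cases:*

1. *$\kappa<(1+\sqrt{1+\nu})^2$;*
2. *$\Psi$ and its bound are given for all $\tau\in\mathbb R$, $\nu>0$, and $\nu\ne\kappa-2k\sqrt\kappa$ for all integers $k\ge1$.*

**Proof.** Let $a_k(\tau)$ be the $k$-th sine coefficient of $\Psi|_{X=0}$. Duhamel's formula, started at $-\infty$, gives
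$$a_k(\tau)=\int_0^\infty\mathcal K_k(s)\,a_k(\tau-s)\,ds,\qquad\mathcal K_k(s)=\kappa e^{-k^2s}\big(e^{s\Delta_3}e^{-kX}\big)(0)>0 .$$
For $\operatorname{Re}\gamma>-1$, the Green function $e^{-\mu X}/4\pi X$, with $\mu=\sqrt{k^2+\gamma}$, yields
$$\int_0^\infty e^{-\gamma s}\mathcal K_k(s)\,ds=\kappa\int_0^\infty Xe^{-(k+\mu)X}dX=\frac{\kappa}{\big(k+\sqrt{k^2+\gamma}\big)^2}. \tag{4.3}$$
In case 1 this is less than one at $\gamma=\nu$, so $\sup|a_k|e^{-\nu\tau}=0$.

The quantity (4.3) can equal one only at $\gamma=\kappa-2k\sqrt\kappa$. So, in case 2, it differs from one on the line $\operatorname{Re}\gamma=\nu$. By Wiener's lemma, the bounded function $a_ke^{-\nu\tau}$ vanishes.

In both cases the nonlocal term is zero, and Duhamel's formula gives $\Psi=0$. ∎

### 4.3 Solutions that are monotone in $Y$

Here $\Phi$ solves (1.4), $|\nabla\Phi|\le K'$, $\Psi=\Phi_Y$, and
$$J(\tau)=\frac2\pi\int_0^\pi\Psi(\tau,0,Y)\sin Y\,dY .$$

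**Lemma 4.3.** *For every $\delta>0$ there is $\theta>0$ such that every ancient solution with $J\ge\delta$ and $\Psi\ge-\theta$ satisfies $\Psi\ge0$.*

**Proof.** Let $\theta'=\sup\Psi^-\le\theta$ and $r\le\frac12$. By (d), if $\theta$ is small in terms of $\delta$ and $r$, then $P_D[\Psi|_{X=0}]\ge0$ for $X\ge r$. Hence
$$(\partial_\tau-\Delta_4-2\nabla\Phi\cdot\nabla)(-\Psi)\le\kappa\theta'\,1_{X<r}.$$
The same operator, applied to $B=e^{-X}+(1+2K')S_0$, gives at least $2e^{-X}/X\ge r^{-1}1_{X<r}$. By (b), $-\Psi\le\kappa\theta'rB$. If $r$ was chosen so that $\kappa r\sup B<1$, then $\theta'=0$. ∎

**Lemma 4.4.** *Let $\kappa>4$ and $A>0$. There are $\delta_1,c_1,\tau_1>0$ with the following property. Suppose that, for $-\tau_1\le\tau\le0$, we have $\Psi\ge0$, and $\Phi_X\le A/X$ when $X>1$. If $J(0)\le\delta_1$, then*
$$J(0)\ge(1+c_1)\min_{[-\tau_1,0]}J .$$

**Proof.** Fix $c_1>0$ with $1+c_1<\kappa/4$. If the statement fails, there are solutions $\Phi^j$ on $[-j,0]$ such that $J_j(0)\to0$ and $J_j(0)<(1+c_1)d_j$, where $d_j=\min J_j>0$.

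Up to constants and subsequences, $\Phi^j$ and its gradient converge locally uniformly to an ancient solution $\Phi$ with $J(0)=0$. By the strong maximum principle, $\Phi_Y=0$. Thus $e^\Phi$ is a positive ancient solution of the heat equation in $\mathbb R^3$.

For every $s>0$, $e^{\Phi(\tau)}$ is a Gaussian convolution of $e^{\Phi(\tau-s)}$, so $\Phi+X^2/4s$ is convex. Hence $\Phi$ is convex. Since it is radial and $\Phi_X\le A/X$, it is constant. Therefore $\nabla\Phi^j\to0$ locally uniformly.

Fix $r,s_1>0$. Let $v_j$ vanish on the walls and at $\tau=-s_1$, and solve
$$(\partial_\tau-\Delta_4-2\nabla\Phi^j\cdot\nabla)v_j=\kappa\,1_{X>r}\,P_D[\Psi^j|_{X=0}]/J_j .$$
By comparison, $\Psi^j\ge d_jv_j$. By (d), the right sides are uniformly bounded, and their first sine coefficient is exactly $\kappa e^{-X}1_{X>r}$. Passing to the limit in $v_j$, we find
$$1+c_1\ge\liminf\frac{J_j(0)}{d_j}\ge\kappa\int_0^{s_1}e^{-s}\big(e^{s\Delta_3}(e^{-X}1_{X>r})\big)(0)\,ds .$$
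By (4.3), the right side tends to $\kappa/4$ as $r\to0$ and $s_1\to\infty$. This is a contradiction. ∎

## 5. General large time asymptotics, proof of Theorem 1.1

### 5.1 Passage to the limit

Take $\varepsilon=\varepsilon_j\to0$, data $\Phi_0^j\in\mathcal D(K)$, and times $t_j$ with $\varepsilon^2t_j\to\tau_*\in[0,\infty]$. Assume that (H) holds on $[0,t_j]$, and put $I=(-\tau_*,0]$. If (H) holds for all times, we may instead take $I=(-\tau_*,\infty)$.

Let $\delta_je^{\nu\varepsilon^2(t-t_j)}$ be envelopes on the corresponding time intervals, with a fixed $\nu>-1$. Define
$$\tau=\varepsilon^2(t-t_j),\qquad X=\varepsilon\big(x-2(t-t_j)-m(t_j)\big),\qquad Y=\varepsilon y,$$
$$\Phi_j=\varphi-m(t_j)+2t_j,\qquad\Psi_j=\frac{\varphi_y}{\varepsilon\delta_j}.$$
Thus $z=X/\varepsilon-\Phi_j$. Set $a_\pm=0$ if $\tau_*=\infty$. Otherwise, set $a_\pm=\limsup_j\sup(\pm\partial_Y\Phi_0^j)^+/\delta_j$.

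**Proposition 5.1.** *The following hold along a subsequence.*

1. *$\Phi_j$ converges, locally uniformly in $I\times\{X\ge0\}$, to a solution $\Phi$ of (1.4).*
2. *There is a solution $\Psi$ of (4.1), with $|\Psi|\le e^{\nu\tau}$, such that $\Psi_j\to\Psi(\tau_0,X_0,Y_0)$ along any sequence of points with $(\tau,\varepsilon z,Y)\to(\tau_0,X_0,Y_0)$, where $\tau_0\in I$ and $X_0\ge0$. If $\tau_*<\infty$, the upper limit of $\sup(\pm\Psi)$ as $\tau\downarrow-\tau_*$ is at most $a_\pm$.*
3. *At $\tau=0$,*
$$\limsup_j\ \sup_{x,y}\frac{\pm\Psi_j}\eta\le\max\big(a_\pm,\ \sup(\pm\Psi(0,\cdot))\big).$$
*The last term is omitted if $\tau_*=0$.*

For the constant envelope $K_1$ we have $\Psi=\Phi_Y/K_1$.

**Proof.** *Step 1: ahead of the front.* By (3.3) and (H), the front lies at $X=O(\varepsilon)$, and $\Phi_j$ is locally bounded and uniformly Lipschitz in space on $\{X\ge0\}$. In $\{X>0\}$ we have $\beta/\varepsilon\to1/X$ and $b\to-1$. Interior $W^{2,1}_p$ estimates, applied to (2.2) and (2.3), give limits that satisfy
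$$\Phi_\tau=\Delta_4\Phi+|\nabla\Phi|^2+V,\qquad\Psi_\tau=\Delta_4\Psi+2\nabla\Phi\cdot\nabla\Psi+F .$$
Here $V$ and $F$ are the weak limits of $u_1/\varepsilon^2$ and $\partial_yu_1/(\varepsilon^3\delta_j)$. The term $qD\varphi_y$ disappears because $qD=O(\varepsilon^3)$ there.

By (3.2), $F=O(X^{-1/2})$, so $F\in L^5_{\rm loc}$ in $\mathbb R^3\times(0,\pi)$. Since the axis is removable, $\Psi$ is continuous up to $X=0$. The bound near the initial time follows from (3.8).

*Step 2: across the front.* Fix $(\tau_0,Y_0)$ and a small $\varrho>0$. Let $o_\varrho$ be $\varrho$ plus the oscillation of $\Psi$ within distance $2\varrho$ of $(\tau_0,0,Y_0)$. For $r<\min(\varrho,r_0)$, consider the set
$$Q=\{\tau\in I,\ |\tau-\tau_0|<\varrho,\ |Y-Y_0|<\varrho,\ -1<\varepsilon z<r\}$$
and the function
$$B=o_\varrho+M\big[(\tau-\tau_0)^2+(Y-Y_0)^2+r-\varepsilon z\big].$$
By (3.7), $\Psi_j$ and $\varphi_y/\varepsilon$ are bounded on $Q$. By (2.5) and (3.5),
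$$\mathcal LB\ge M\big(c\,\varepsilon\beta(1+|\nabla z|^2)-C'\varepsilon^2\big).$$
Also, $\beta$ is at least a constant times $\varepsilon/r$ on $Q$. Choose $M$ large, depending on $\varrho$, and then $r$ small. By (3.6), $\mathcal LB\ge|\mathcal L\Psi_j|$ in $Q$.

For large $j$, we have $B\ge|\Psi_j-\Psi(\tau_0,0,Y_0)|$ on the parabolic boundary of $Q$. On the side $\varepsilon z=r$ this is Step 1, and elsewhere it follows from the choice of $M$. So the inequality holds in $Q$. Letting $j\to\infty$, then $r\to0$, then $\varrho\to0$, we obtain the convergence in item 2.

*Step 3: the flow.* The function $W_j=\omega/(\varepsilon^3\delta_j)$ satisfies, in the slow variables,
$$\varepsilon\partial_\tau W_j-2\partial_XW_j+\operatorname{div}(uW_j)-\sigma\varepsilon\Delta W_j=4\kappa\,\varepsilon^{-1}U'(z)\Psi_j .$$
By (3.2), $W_j$ has a bounded weak-* limit $W$ on bounded time intervals, and $W=0$ for $X>0$.

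Recall that $\int U'=-1$, that $|U'\Psi_j|\le Ce^{-|z|/3}$, and that $\Psi_j$ converges for each fixed $z$ by Step 2. Therefore the right side tends to $-4\kappa\Psi(\tau,0,Y)\,\delta_{X=0}$ in the sense of distributions. Hence
$$W=-2\kappa\,\Psi(\tau,0,Y)\,1_{X<0}.$$
Write $\Psi|_{X=0}=\sum a_k\sin kY$. For $X>0$, the bounded solution of $\Delta G=W$ that vanishes on the walls is $G=\kappa\sum k^{-2}a_ke^{-kX}\sin kY$. So $u_1/(\varepsilon^2\delta_j)$ converges weakly to $-G_Y$, and
$$F=-G_{YY}=\kappa P_D[\Psi|_{X=0}].$$
With the envelope $K_1$, the same computation gives $V=\kappa P[h-\langle h\rangle]$. Items 1 and 2 are proved.

*Step 4: the supremum.* If $\tau_*=0$, item 3 follows from (3.8). Otherwise, take points where the supremum is almost attained. If $z\to-\infty$ along them, then $\Psi_j/\eta\to0$ by (3.7). If $z$ is bounded below and $\varepsilon z$ is bounded, item 2 applies.

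If $\varepsilon z\to+\infty$, translate in $X$ and repeat Step 1. The limit solves a heat equation on $\mathbb R\times(0,\pi)$, with bounded drift, zero boundary values and no source. For $\tau_*<\infty$, its positive and negative parts are bounded by $a_\pm$, by (3.8).

For $\tau_*=\infty$, argue first with the envelope $K_1$. As in (b), the limit of $\varphi_y/\varepsilon$ is zero, so the drift has no $Y$ component. The barrier $e^{-k^2\tau}\cos\big(k(Y-\frac\pi2)\big)$, with $-\nu<k^2<1$, then shows that the limit of $\Psi_j$ vanishes too. ∎

### 5.2 The proof of Theorem 1.1

Set $K_1=(\pi+1)(K+\kappa)+1$ and $K_2=K+CK_1+2$, where $C$ is the constant of Lemma 3.3. We claim that (H) holds for all times when $\varepsilon$ is small.

Otherwise there are $\varepsilon_j\to0$ and first times $t_j$ at which one of the two bounds in (H) is attained. By Lemma 3.3, this is the first bound: $N(t_j)=K_1$. Apply Proposition 5.1 with the envelope $K_1$. Lemma 4.1 and item 3 give $\limsup N(t_j)\le K_1-1$, a contradiction.

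So the solution is global, and Section 3 gives the bounds on $g_y$ and $u$. On $\{z\ge-R\}$ we have $|z-(x-g)|\le C'\varepsilon(|z|+\eta)$. On the complement, both $T$ and $U(x-g)$ are $1-O(\varepsilon)$. This gives the bound on $T-U(x-g)$.

Finally, $g-2t=\varphi(t,g,y)$, so items 1 and 2 of the theorem follow from Proposition 5.1. For item 1, take $t_j=0$. The functions $\Phi_j$ are equicontinuous up to $\tau=0$, and the limit is unique by (a). ∎

## 6. Convergence and nonconvergence

### 6.1 Below the threshold: proof of Theorem 1.2

Choose $\nu<0$, with $|\nu|\le\min(\frac12,\frac\sigma8)$, such that $\kappa<(1+\sqrt{1+\nu})^2$. If $\kappa<1$, we also require $\kappa<1+\nu$. We claim that
$$N(t)\le C\delta_0e^{\nu\varepsilon^2t}. \tag{6.1}$$
If $\delta_0=0$, the solution is planar and there is nothing to prove.

If the claim fails, there are $\varepsilon_j\to0$, data $\Phi_0^j$, and first times $t_j$ at which
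$$N(t_j)=j\,\delta_0^j\,e^{\nu\varepsilon_j^2t_j}=:\delta_j .$$
The data belong to $\mathcal D(K)$ in the first case of the theorem, and to $\mathcal D(j^{-2})$ in the second. Apply Proposition 5.1, with $a_\pm=0$. By item 3, we get a contradiction as soon as $\Psi=0$.

- If $\tau_*<\infty$, then $\Psi=0$ by (a).
- If $\tau_*=\infty$ and we are in the first case, then $\Phi_Y=0$ by Lemma 4.1. Choose $k$ with $\kappa-\nu<k^2<1$. By (c), $e^{(\kappa-k^2)\tau}\cos\big(k(Y-\frac\pi2)\big)$ is a supersolution of (4.1). Comparison from $\tau_0\to-\infty$ gives $\Psi=0$.
- If $\tau_*=\infty$ and we are in the second case, then $1/j$ is an envelope on $[0,t_j]$. By Lemma 3.3, $\Phi$ is constant, and $\Psi=0$ by Lemma 4.2.

This proves (6.1). With Lemma 3.1, it gives the decay of $g_y$ and $u$.

Now fix $\varepsilon$ and a steep datum, and let $n(t)$ be the right side of (6.1). Since $\eta|U'|/U$ is bounded,
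$$|T_y|\le C\varepsilon n\,T,\qquad|T_t-\Delta T-T(1-T)|=|u\cdot\nabla T|\le C\varepsilon^2n\,T .$$
Let $\theta^{t_0}$ be the one-dimensional solution that equals $T(t_0,\cdot,0)$ at time $t_0$. Put
$$e(t)=Cn(t_0)+C\varepsilon^2\int_{t_0}^tn .$$
By the concavity of the reaction term, $e^{\pm e(t)}\theta^{t_0}$ are upper and lower barriers for $T$. Hence
$$\big|\ln(T/\theta^{t_0})\big|\le Cn(t_0)\qquad\text{for all }t\ge t_0. \tag{6.2}$$
Since $\varphi(t_0)-\varphi(0)$ is bounded, Bramson's theorem applies to $\theta^{t_0}$ and gives a shift $x(t_0)$.

Compare (6.2) for $t_0$ and for $t_0'>t_0$. Letting $t\to\infty$ in the shifted frame, and then $x\to+\infty$, we obtain $|x(t_0)-x(t_0')|\le Cn(t_0)$. So $x(t_0)$ has a limit $x_\infty$, and (6.2) finishes the proof. ∎

### 6.2 Above the threshold: proof of Theorem 1.3(1)

Suppose that the statement fails. Then there are $\varepsilon_j\to0$ and data in $\mathcal D(1/j)$, of the given form, such that $|g_y|\le\varepsilon_j/j$ for all times.

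First, $\sup_tN\to0$. Indeed, for any times $t_j$, the limit in Proposition 5.1 with the envelope $K_1$ has $h_Y=0$ and $a_\pm=0$. So $\Phi_Y=0$ by (a) or (b), and item 3 applies. By Lemma 3.3, every limit $\Phi$ is then constant.

Choose $0<\nu\le\sigma/8$ with $\nu<\kappa-2\sqrt\kappa$, and different from all the numbers $\kappa-2k\sqrt\kappa$. Let $t_j$ maximise $N(t)e^{-\nu\varepsilon_j^2t}$, and set $\delta_j=N(t_j)$. This defines an envelope for all times. Proposition 5.1 gives a solution $\Psi$ on $(-\tau_*,\infty)$, with $|\Psi|\le e^{\nu\tau}$.

If $\tau_*=\infty$, then $\Psi=0$ by Lemma 4.2, which contradicts item 3.

If $\tau_*<\infty$, the initial value of $\Psi$ is $c\sin Y$, where $c$ is the limit of $\delta/\delta_j$ along a subsequence. Put $\mu=\sqrt\kappa-1$ and
$$\ell(\tau)=\int_0^\infty\!\!\int_0^\pi\Psi\,Xe^{-\mu X}\sin Y\,dY\,dX .$$
Integrating by parts in (4.1), and using $\kappa=(1+\mu)^2$, we find
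$$\ell'=(\mu^2-1)\,\ell=(\kappa-2\sqrt\kappa)\,\ell .$$
Since $\ell=O(e^{\nu\tau})$, we must have $c=0$. Then $a_\pm=0$ and $\Psi=0$, which again contradicts item 3. ∎

### 6.3 Fronts that stay curved: proof of Theorem 1.3(2)

We use Proposition 5.1 with the envelope $K_1$. By (H) and Lemma 3.3, all limits satisfy $|\nabla\Phi|\le K'$, and $\Phi_X\le A/X$ for $X>1$, where $K'$ and $A$ depend only on $\kappa,\sigma,K$. Let $\delta_1,c_1,\tau_1$ be given by Lemma 4.4.

Let $\Phi^0$ be the solution of (1.4) with datum $\Phi_0$. By (a) and the strong maximum principle, $\Phi^0_Y\ge0$, and the corresponding quantity $J^0$ is positive for $\tau>0$. Fix
$$0<\delta<\min\Big(\delta_1,\ \min_{[1,\tau_1+1]}J^0\Big),$$
and let $\theta$ be given by Lemma 4.3. Define
$$J_\varepsilon(t)=\frac2\pi\int_0^\pi\varepsilon^{-1}\varphi_y|_{z=0}\,\sin Y\,dY .$$
We claim that, for small $\varepsilon$ and all $t\ge\varepsilon^{-2}$,
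$$J_\varepsilon>\delta,\qquad\inf_{x,y}\frac{\varphi_y}{\varepsilon\eta}>-\theta. \tag{6.3}$$

Otherwise, take $\varepsilon_j\to0$ and the first times $t_j\ge\varepsilon_j^{-2}$ at which (6.3) fails. The limit $\Phi$ satisfies $\Phi_Y\ge0$. For $\tau_*<\infty$, this is because it coincides with $\Phi^0$ up to a time shift and a constant. For $\tau_*=\infty$, it follows from Lemma 4.3.

Since $a_-=0$, item 3 of Proposition 5.1 shows that the second inequality in (6.3) still holds at $t_j$, for large $j$. So the first one fails, and $J(0)\le\delta$. By the choice of $\delta$, this forces $\tau_*>\tau_1+1$. But then $J\ge\delta$ on $[-\tau_1,0]$, and Lemma 4.4 gives $J(0)\ge(1+c_1)\delta$. This contradiction proves (6.3).

It remains to replace $\delta$ by a constant independent of $\Phi_0$. Suppose that $\liminf_{t\to\infty}J_\varepsilon<\delta_1/2$ along a sequence $\varepsilon_j\to0$. By (6.3), Proposition 5.1 and Lemma 4.3, we obtain an ancient solution with
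$$\Phi_Y\ge0,\qquad\delta\le\inf J\le\delta_1/2 .$$
At a time when $J<\min\big(\delta_1,(1+c_1)\inf J\big)$, this contradicts Lemma 4.4. Hence $\liminf_{t\to\infty}J_\varepsilon\ge\delta_1/2$ for small $\varepsilon$.

Finally, $\varphi_y=g_y+O(\varepsilon^2)$ on $\{z=0\}$. An integration by parts gives
$$J_\varepsilon=-\frac2\pi\int_0^\pi g\cos Y\,dY+O(\varepsilon)\le\frac2\pi\operatorname{osc}_yg+O(\varepsilon).$$
The result follows with $\delta_*=\delta_1/2$. ∎
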